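# Student's Test for Heterogeneous Gaussian Vectors: An Exact Size for Small to Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Many studies provide only a few independent units, each with its own unknown variability. For scalar normal observations, a theorem of Bakirov and Székely shows that Student's test keeps the usual levels in this situation. This theorem underlies the Ibragimov–Müller method for inference with few clusters, which is therefore confined to one parameter at a time. We prove the vector version. For $n\ge4$ independent Gaussian vectors with arbitrary, different covariance matrices, the squared norm of the mean is studentized by a symmetrized trace estimator. Compared with the squared Student quantile, it gives a test of size exactly $\alpha$ for every $\alpha\le0.05$, in every finite or infinite dimension. The proof combines a dimension-free trace inequality with a $\chi^2$-approximation that is tuned to be an upper bound. It also yields the exact size of ANOVA-type tests in heteroscedastic split-plot designs and of the conservative Geisser–Greenhouse test.

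## 1 Introduction

Applied work often has to draw conclusions from a handful of independent units, such as regions, laboratories or patients. Each unit may contribute many measurements, and there is rarely a reason to believe that the units share a covariance matrix. With one vector per unit these matrices cannot be estimated. A valid test must therefore control its error over all of them at once.

In dimension $d=1$ this problem has a well-known solution. Bakirov and Székely [2] showed that the two-sided $t$-test remains valid for independent normal observations with arbitrary variances at all levels up to $0.083$. Ibragimov and Müller [10, 11] turned this into a general method for clustered and dependent data. However, as Pötscher and Preinerstorfer [14] point out, these results only apply to certain scalar contrasts. For joint hypotheses they determine size-controlling critical values numerically. The recent validity proof for the Behrens–Fisher interval [21] is scalar as well.

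Several partial answers exist for vectors. Pinelis [13] bounds Hotelling's statistic under a symmetry assumption by a $\chi^2$-tail, at the cost of a factor $2e^3/9$. Sign-change tests [6] are valid in any dimension, but without extra randomization they cannot reject at the $5\%$ level when $n\le5$, and they give no fixed critical value. Qiu and Zhang [15] obtain finite-sample bounds for two samples with proportional covariances and $d$ below the sample sizes. In high dimensions one follows Dempster [7] and studentizes by a trace. The guarantees for such statistics are asymptotic or approximate, see e.g. [1, 5, 18, 22]. Even for a common covariance matrix, the conservative test of Geisser and Greenhouse [8] was derived from Box's approximation [4]. A sharp inequality is available when the trace is known [20]. To our knowledge, it has remained open whether Student's quantile is valid when the observations are vectors, the trace is estimated, and all covariance matrices differ.

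We answer this affirmatively. For independent centred Gaussian vectors $X_1,\dots,X_n$ and independent standard normal variables $Z_1,\dots,Z_n$ we prove
$$
\mathbb P\Big(\big\|\textstyle\sum_j X_j\big\|^2>R\sum_j\|X_j\|^2\Big)\le \mathbb P\Big(\big(\textstyle\sum_j Z_j\big)^2>R\sum_j Z_j^2\Big)\qquad\text{for all }R\ge3. \tag{1}
$$
No condition on the dimension or the covariances is needed. The constant $3$ is the smallest one that works for all $n$.

The test statistic comes from the work of Sattler and Pauly [18] on high-dimensional split-plot designs. They standardize a quadratic form by trace estimators built from pairwise differences, control its eigenvalues by dimension-free trace inequalities, and replace the resulting weighted $\chi^2$-sum by a single $\chi^2$-law with matched, non-integer degrees of freedom. Their conclusions are asymptotic. Our proof has a similar matching step, which uses traces of resolvents rather than traces of powers and yields an inequality. The main obstacle beyond the scalar case is that the relevant quadratic form has $d$ positive eigenvalues instead of one, and that the covariance matrices need not commute.

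Section 2 introduces the model. Section 3 states the main theorem and the trace inequality, and Section 4 contains the bound for weighted $\chi^2$-sums. Applications follow in Section 5 and open questions in Section 6. All proofs are given in the Appendix.

## 2 Statistical Model and Hypotheses

We observe independent random vectors
$$
X_j\sim\mathcal N_d(\mu,\Sigma_j),\qquad j=1,\dots,n. \tag{2}
$$
The matrices $\Sigma_j$ are positive semidefinite and otherwise arbitrary. We allow $d=\infty$, meaning that the $X_j$ are Gaussian elements of a separable Hilbert space. For a fixed orthogonal projection $T\ne0$ we test
$$
H_0(T):\ T\mu=0 .
$$
Examples are:

- (a) Joint restrictions on a parameter, where $X_j$ is its estimate from cluster $j$.
- (b) No time effect in a repeated measures design with subject-specific covariances, where $T$ is the centring matrix.
- (c) A vanishing mean curve for functional data, where $d=\infty$ and $T$ is the identity.

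The *size* of a test is the supremum of its rejection probability under $H_0(T)$ over all $\Sigma_1,\dots,\Sigma_n$. Throughout, $\nu=n-1$, and $C_s,C_k'$ denote independent $\chi_1^2$-variables. Different $\chi^2$-variables within one expression are always independent.

## 3 The Test Statistic and its Exact Size

We use the quadratic form and the symmetrized trace estimator of [18] for a single group:
$$
Q_n=n\,\overline X^\top T\,\overline X,\qquad A_n=\frac1{n(n-1)}\sum_{j<l}(X_j-X_l)^\top T(X_j-X_l).
$$
Under $H_0(T)$ both have expectation $n^{-1}\sum_j\operatorname{tr}(T\Sigma_j)$. For $d=1$ their ratio is the squared $t$-statistic.

**Theorem 3.1.** *Let $n\ge4$, $1\le d\le\infty$ and $c\ge 3\nu/(\nu-2)$. Then, under $H_0(T)$,*
$$
\sup_{\Sigma_1,\dots,\Sigma_n}\mathbb P(Q_n>cA_n)=\mathbb P(F_{1,\nu}>c).
$$
*The supremum is attained at $\Sigma_1=\dots=\Sigma_n=uu^\top$ for any $u$ with $Tu\neq0$.*

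Put $\alpha_n=\mathbb P\big(F_{1,\nu}>3\nu/(\nu-2)\big)$. This sequence is nondecreasing. Table 1 shows some of its values.

**Corollary 3.2.** *Let $n\ge4$ and $\alpha\le\alpha_n$, which includes all $\alpha\le0.05$. Then the test $\mathbf 1\{Q_n>t_{\nu;1-\alpha/2}^2A_n\}$ has size exactly $\alpha$. Equivalently, the closed ball with centre $T\overline X$ and radius $t_{\nu;1-\alpha/2}\sqrt{A_n/n}$ covers $T\mu$ with minimal probability exactly $1-\alpha$.*

*Table 1: The largest level covered by Corollary 3.2 (rounded).*

| $n$ | 4 | 5 | 6 | 7 | 9 | $\infty$ |
|---|---|---|---|---|---|---|
| $3\nu/(\nu-2)$ | 9 | 6 | 5 | 4.5 | 4 | 3 |
| $\alpha_n$ | 0.0577 | 0.0705 | 0.0756 | 0.0781 | 0.0805 | 0.0833 |

To connect the theorem with (1), define for $c>1$
$$
R=\frac{nc}{\nu+c}\in(1,n),\qquad \kappa=\frac c\nu=\frac R{n-R},\qquad \rho=\frac R{R-1}. \tag{3}
$$
Then $c\ge3\nu/(\nu-2)$ is equivalent to $R\ge3$, and
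$$
\frac c{\rho+\kappa}=R-1,\qquad \frac{c\rho}{\rho+\kappa}=R. \tag{4}
$$
Replacing $X_j$ by $TX_j$, we may assume $T=I$ and $\mu=0$. Since $\nu A_n=\sum_j\|X_j\|^2-Q_n$, the rejection region is
$$
\{Q_n>cA_n\}=\Big\{\big\|\textstyle\sum_jX_j\big\|^2-R\sum_j\|X_j\|^2>0\Big\}. \tag{5}
$$

**Remark 3.3.** (a) By conditioning, the bound also holds if $(\Sigma_1,\dots,\Sigma_n)$ is random with an arbitrary joint law and (2) holds given these matrices. This covers multivariate $t$-distributions and common volatility factors.

(b) The threshold $R=3$ cannot be lowered for all $n$, even if $d=1$; see [2]. Indeed, let $P_m(R)$ be the right side of (1) for $m$ observations. Expanding the beta density gives
$$
P_m(R)=\mathbb P(\chi_1^2>R)+\frac{(3-R)\sqrt R\,e^{-R/2}}{2m\sqrt{2\pi}}+O(m^{-2}).
$$
For $R<3$ there is thus an $m$ with $P_m(R)>P_n(R)$ for all large $n$. Taking $m$ equal variances and $n-m$ zero variances then violates (1).

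### 3.1 A Dimension-Free Trace Inequality

Let $d<\infty$ and let all $\Sigma_j$ be positive definite. Put
$$
B=(\Sigma_1^{1/2},\dots,\Sigma_n^{1/2}),\qquad D=\bigoplus_{j=1}^n\Sigma_j,\qquad M=B^\top B-RD .
$$
The quadratic form in (5) equals $\xi^\top M\xi$ for a standard normal vector $\xi\in\mathbb R^{nd}$. The matrix $M$ is congruent to $(J_n-RI_n)\otimes I_d$, where $J_n$ is the matrix of ones. Hence it has $d$ positive eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and $\nu d$ negative eigenvalues $-\eta_k$, and
$$
\mathbb P(Q_n>cA_n)=\mathbb P\Big(\sum_s\lambda_sC_s>\sum_k\eta_kC_k'\Big). \tag{6}
$$
If all $\Sigma_j$ coincide, the $\eta_k$ are the numbers $\kappa\lambda_s$, each repeated $\nu$ times. The next lemma compares the general case with this one.

**Lemma 3.4.** *For $1<R<n$ and all positive definite $\Sigma_1,\dots,\Sigma_n$,*
$$
\sum_k\frac{\eta_k}{z+\eta_k}\ \ge\ \sum_s\frac{c\lambda_s}{z+\kappa\lambda_s}\qquad\text{for all }z\ge\rho\lambda_1. \tag{7}
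$$

## 4 From Approximations to Bounds

Inequality (7) is all that we need to know about the covariance matrices.

**Theorem 4.1.** *Let $\nu\ge3$, $n=\nu+1$ and $c\ge3\nu/(\nu-2)$, and define $R,\kappa,\rho$ by (3). Let $\lambda_1\ge\lambda_2\ge\dots$ and $\eta_1,\eta_2,\dots$ be any two finite families of positive numbers that satisfy (7). Then*
$$
\mathbb P\Big(\sum_s\lambda_sC_s>\sum_k\eta_kC_k'\Big)\le\mathbb P(F_{1,\nu}>c).
$$

**Remark 4.2.** (a) The proof has four steps, none of which decreases the probability. We first merge all positive weights except $\lambda_1$ into one. Next, $\sum_k\eta_kC_k'$ is replaced by a multiple of a $\chi^2_{m-1}$-variable with real $m\le n$. We then merge the two remaining positive weights, and finally raise $m$ to $n$. Both the first and the last step need $R\ge3$.

(b) The second step is the counterpart of the moment matching in [18]. Normalize $\sum_s\lambda_s=1$. The degrees of freedom are then chosen from the value and the slope of the left side of (7) at $z=\rho$. These encode the first two moments of $\sum_k\eta_kC_k'$ after an exponential tilt.

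(c) The least favourable case has a single positive weight. It corresponds to the regime of one dominant eigenvalue in [18]. If many eigenvalues are of similar size, the test is conservative.

## 5 Applications

### 5.1 Joint Hypotheses with Few Heterogeneous Clusters

Suppose that a parameter $\beta\in\mathbb R^d$ is estimated separately in each of $n\ge4$ clusters, where $n$ is fixed. The following corollary extends the method of [10] to joint hypotheses. It allows $d\ge n$, where Hotelling's statistic is undefined.

**Corollary 5.1.** *Assume that, for some positive scalars $r_N$, the vectors $r_N(\widehat\beta_j-\beta)$, $j=1,\dots,n$, converge jointly in distribution as $N\to\infty$. Assume that the limits are independent centred normal vectors, not all of them zero. Compute $Q_n$ and $A_n$ from $\widehat\beta_j-\beta$ with $T=I$. Then for $\alpha\le\alpha_n$,*
$$
\limsup_{N\to\infty}\ \mathbb P\big(Q_n>t^2_{\nu;1-\alpha/2}A_n\big)\le\alpha .
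$$

### 5.2 Split-Plot Designs

Now consider $a$ independent groups with observations $X_{i,j}\sim\mathcal N_d(\mu_i,\Sigma_i)$, $j=1,\dots,n_i$, where $d<\infty$, $n_i\geq2$ and $N=\sum_in_i$. Stack the group means into $\overline X$ and the expectations into $\mu$, and let $S_i$ be the sample covariance matrices. For an orthogonal projection $T\ne0$ on $\mathbb R^{ad}$ with diagonal blocks $T_{ii}$ put
$$
Q_N=N\,\overline X^\top T\,\overline X,\qquad \widehat E_N=\sum_{i=1}^a\frac N{n_i}\operatorname{tr}(T_{ii}S_i).
$$
Here $\widehat E_N$ is the estimator of $\mathbb E_{H_0}(Q_N)$ from [18], and $Q_N/\widehat E_N$ is the ANOVA-type statistic [5].

**Theorem 5.2.** *Let $\nu=\min\{n_i-1:T_{ii}\ne0\}\ge3$ and $c\ge3\nu/(\nu-2)$. Then, under $T\mu=0$,*
$$
\sup_{\Sigma_1,\dots,\Sigma_a}\mathbb P(Q_N>c\widehat E_N)=\mathbb P(F_{1,\nu}>c).
$$

For $d=1$ and the comparison of two groups, this is the classical bound of Hsu [9]; see also [12]. In the sleep laboratory design of [18], with $n_1=n_2=10$ and $d=24$, the single critical value $F_{1,9;0.95}\approx5.12$ gives size $5\%$ for every hypothesis matrix.

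If the groups share one covariance matrix, the usual pooled $F$-statistics for the time effect and for the interaction have the null distribution
$$
F=\frac{\sum_s\lambda_s\chi^2_{h,s}/h}{\sum_s\lambda_s\chi^2_{\nu,s}/\nu},
$$
see [4, 8]. Here $\nu=N-a$, $h=1$ or $h=a-1$, and the $\lambda_s$ are the positive eigenvalues of the centred covariance matrix. The conservative test of [8] refers $F$ to the $F_{h,\nu}$-distribution. It can be justified without any approximation.

**Theorem 5.3.** *If $h\ge1$, $\nu\ge3$ and $c\ge\frac{h+2}h\cdot\frac\nu{\nu-2}$, then $\sup_\lambda\mathbb P(F>c)=\mathbb P(F_{h,\nu}>c)$.*

## 6 Conclusion & Outlook

We have determined the exact size of the trace-studentized test for Gaussian vectors with arbitrary covariance matrices. With at least four observations and at levels up to $\alpha_n$, the worst case is Student's homoscedastic scalar model. This gives closed-form joint tests and confidence balls for few heterogeneous clusters in any dimension.

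Two limitations remain. First, the scalar theorem also covers $n\in\{2,3\}$ and the levels between $\alpha_n$ and $0.083$. These cases have $R<3$, and we have not proved them for vectors. Second, the norm must be fixed in advance, and the test loses power when the spectrum is flat. It would be interesting to retain finite-sample validity while estimating the degrees of freedom, as is done asymptotically in [18].

## A Appendix

### A.1 Basics

We use the Courant–Fischer principle, Sylvester's law of inertia and the convexity of matrix inversion in the Loewner order $\preceq$. We also use von Neumann's inequality: for symmetric $G,L$ with decreasingly ordered eigenvalues $\gamma_s,\ell_s$, one has $\operatorname{tr}(GL)\le\sum_s\gamma_s\ell_s$.

The only deeper external result is the theorem of Yamazato [23] that every self-decomposable distribution on $\mathbb R$ is unimodal. Gamma laws are self-decomposable, and this class is closed under real scaling and convolution. Hence every finite weighted sum of independent $\chi^2$-variables is unimodal, whatever the signs of the weights.

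Let $\varphi$ be uniform on $(0,2\pi)$ and independent of all other variables. Polar coordinates give, for $a,b\ge0$,
$$
aC_1+bC_2\overset{\mathcal D}=(a\cos^2\varphi+b\sin^2\varphi)\,\chi_2^2. \tag{8}
$$
Moreover, for $\theta>0$ and $Y\ge0$ independent of $\chi_2^2$,
$$
\mathbb P(\theta\chi_2^2>Y)=\mathbb E\,e^{-Y/(2\theta)}. \tag{9}
$$

The first lemma locates the mode. It starts from the classical integral equation for self-decomposable densities, see [17].

**Lemma A.1.** *Let $S=\sum_{l=1}^Le_lC_l$ with $L\ge6$ and nonzero real weights $e_l$. Let $\eta_k$ be the absolute values of the negative weights. Then $S$ has a continuously differentiable unimodal density $p$, and every mode $x_0$ satisfies the following.*

*(a) $x_0\le\mathbb E(S)+2\max_k\eta_k$, where $\max\emptyset=0$.*

*(b) If $e_1=e_2=t>0$ and $z\ge t$, then*
$$
x_0\le2z+\sum_{l\ge3}\max(e_l,0)-\sum_k\frac{z\eta_k}{z+\eta_k}.
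$$

**Proof.** The characteristic function of $S$ is $O(|\omega|^{-3})$, so $p$ is continuously differentiable. The same holds for the density $p_l$ of $S+e_l\chi_2^2$. We have
$$
xp(x)=\sum_le_lp_l(x),\qquad p=p_l+2e_lp_l'. \tag{10}
$$
The first identity follows from $\mathbb E[C_lf(C_l)]=\mathbb Ef(C_l+\chi_2^2)$. The second follows by comparing characteristic functions. Differentiating the first and inserting the second yields
$$
p+xp'=\tfrac12\sum_l(p-p_l).
$$
Put $\delta_l=1-p_l(x_0)/p(x_0)$. Since $p_l(x_0)=\mathbb E\,p(x_0-e_l\chi_2^2)\le p(x_0)$, we have $0\le\delta_l\le1$. As $p'(x_0)=0$, we obtain
$$
\sum_l\delta_l=2,\qquad x_0=\sum_le_l(1-\delta_l). \tag{11}
$$
This proves (a).

In case (b), $S$ contains the independent exponential summand $t\chi_2^2$. Therefore $e^{x/(2t)}p(x)$ is nondecreasing. For a negative weight $e_l=-\eta$ this gives
$$
p_l(x_0)=\mathbb E\,p(x_0+\eta\chi_2^2)\ge p(x_0)\,\mathbb E\,e^{-\eta\chi_2^2/(2t)}=p(x_0)\frac t{t+\eta}.
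$$
Thus $0\le\delta_l\le\eta/(t+\eta)$. At the two ends of this interval, the affine function $\delta\mapsto\eta(1-\delta)+(z-t)\delta$ takes the values $\eta$ and $z\eta/(t+\eta)$. Both are at least $z\eta/(z+\eta)$. Hence
$$
-\eta(1-\delta_l)\le(z-t)\delta_l-\frac{z\eta}{z+\eta}.
$$
Sum this over the negative weights, whose $\delta_l$ add up to at most $2$. The positive weights contribute at most $2t+\sum_{l\ge3}\max(e_l,0)$ to $x_0$ in (11). Adding the two bounds proves (b). ∎

The next lemma is the differentiation device used for positive weights in [3, 16, 20]. We need it for both signs.

**Lemma A.2.** *Let $h\in\mathbb N$ and $S(a,b)=a\chi_h^2+b\widetilde\chi_h^2+S_0$, where $S_0$ is an independent finite weighted sum of $\chi_1^2$-variables. For $a,b\ne0$ let $p$ be the density of the augmented variable $S(a,b)+a\chi_2^2+b\widetilde\chi_2^2$. Then*
$$
(\partial_a-\partial_b)\,\mathbb P(S(a,b)>0)=-2h(a-b)\,p'(0).
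$$

**Proof.** Let $\psi$ be the characteristic function of $S=S(a,b)$. By Fourier inversion,
$$
\mathbb P(S>0)=\frac12+\frac1\pi\int_0^\infty\frac{\operatorname{Im}\psi(\omega)}\omega\,d\omega,\qquad \partial_a\psi(\omega)=\frac{ih\omega\,\psi(\omega)}{1-2ia\omega}.
$$
The function $\psi(\omega)/(1-2ia\omega)$ is bounded and $O(\omega^{-2})$, locally uniformly in $a,b\ne0$. We may thus differentiate under the integral. This shows that $\partial_a\mathbb P(S>0)$ is $h$ times the density of $S+a\chi_2^2$ at zero. As in (10), that density is $p+2bp'$. Exchanging $a$ and $b$ and subtracting gives the claim. ∎

Let $a\ge b$ have the same sign. *Merging* these weights means moving along $(a+u,b-u)$, $u\ge0$, until one of them is zero and the other is $a+b$. The probability is continuous at the endpoint, because $S$ still has a continuous distribution there. A unimodal density with a nonpositive mode has $p'(0)\le0$. Lemma A.2 therefore gives the following rule.

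> **(M)** Merging does not decrease $\mathbb P(S>0)$ if, before the endpoint is reached, the augmented variable always has a nonpositive mode.

For real $m>R$ define
$$
\kappa_m=\frac R{m-R},\qquad P_m(R)=\mathbb P(\chi_1^2>\kappa_m\chi^2_{m-1})=\mathbb P(mB_m>R),
$$
where $B_m\sim\mathrm{Beta}(\frac12,\frac{m-1}2)$. This agrees with the notation of Remark 3.3, and $P_n(R)=\mathbb P(F_{1,\nu}>c)$. By (8) and (9),
$$
P_m(R)=\mathbb E\Big(1+\frac{\kappa_m}{\cos^2\varphi}\Big)^{-(m-1)/2}. \tag{12}
$$
The comparison of these numbers for integer $m$ goes back to [2]. We need real $m$ and give a proof.

**Lemma A.3.** *If $3\le R<m<m'$, then $P_m(R)\le P_{m'}(R)$.*

**Proof.** First let $R=3$ and write $v=\kappa_m=3/(m-3)$, so that $m-1=2+3/v$. By (12),
$$
P_m(3)=\frac1\pi\int_0^1\frac{e^{-\ell(v,t)/2}}{\sqrt{t(1-t)}}\,dt,\qquad \ell(v,t)=\Big(2+\frac3v\Big)\log\Big(1+\frac vt\Big).
$$
With $y=v/(t+v)$, a comparison of power series shows
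$$
\log\Big(1+\frac vt\Big)=-\log(1-y)\le y+\frac{y^2}6+\frac{y^2}{3(1-y)}.
$$
Consequently
$$
\partial_v\ell=\frac{2+3/v}{t+v}-\frac3{v^2}\log\Big(1+\frac vt\Big)\ge\frac1{t+v}\Big[2-\frac1t-\frac1{2(t+v)}\Big].
$$
The function $e^{-\ell/2}\partial_v\ell$ is bounded in $t$, locally uniformly in $v$, so we may differentiate under the integral. It follows that $P_m(3)$ decreases in $v$ if the bracket has positive mean under the density proportional to
$$
t^{m/2-1}(1-t)^{-1/2}(t+v)^{-(m+1)/2},\qquad 0<t<1 .
$$
Under this density, $w=t(1+v)/(t+v)$ has the law $\mathrm{Beta}(\frac m2,\frac12)$. Hence $\mathbb E(1-w)=1/(m+1)$ and $\mathbb E[(1-w)/w]=1/(m-2)$. From
$$
\frac1t=1+\frac{1+v}v\cdot\frac{1-w}w,\qquad \frac1{t+v}=\frac{1+(1-w)/v}{1+v}
$$
we get
$$
\mathbb E\frac1t=1+\frac m{3(m-2)},\qquad \mathbb E\frac1{t+v}=\frac{4(m-3)}{3(m+1)}.
$$
The mean of the bracket is therefore $2(m-3)/\{(m-2)(m+1)\}>0$. Since $v$ decreases in $m$, the case $R=3$ follows.

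Now let $R>3$. The density $g_m$ of $mB_m$ is proportional to $y^{-1/2}(1-y/m)^{(m-3)/2}$ on $(0,m)$. For $3<y<m$,
$$
\frac d{dy}\log\frac{g_m(y)}{g_{m'}(y)}=\frac{y-3}2\Big(\frac1{m'-y}-\frac1{m-y}\Big)<0,
$$
and $g_m$ vanishes beyond $m$. The ratio $P_m(R)/P_{m'}(R)$ is the mean of $g_m/g_{m'}$ under the law of $m'B_{m'}$ conditioned to exceed $R$. It is thus nonincreasing in $R\ge3$, and it is at most one at $R=3$. ∎

### A.2 Proofs of Section 3

**Proof of Lemma 3.4.** For $w>0$ put
$$
G_j(w)=\Sigma_j(wI+R\Sigma_j)^{-1},\qquad G(w)=\sum_{j=1}^nG_j(w)=B(wI+RD)^{-1}B^\top .
$$
Let $\gamma_1(w)\ge\dots\ge\gamma_d(w)>0$ be the eigenvalues of $G(w)$. The matrix $wI-M=(wI+RD)-B^\top B$ is congruent to $I-W^\top W$, where $W=B(wI+RD)^{-1/2}$ and $WW^\top=G(w)$. Hence $M$ has as many eigenvalues $\ge w$ as $G(w)$ has eigenvalues $\ge1$. In particular,
$$
\gamma_s(\lambda_s)\ge1\quad\text{for all }s,\qquad \gamma_1(z)<1\quad\text{for }z>\lambda_1. \tag{13}
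$$
Fix $z\ge\rho\lambda_1>\lambda_1$. Write $G=G(z)$ and $K=-zG'(z)=zB(zI+RD)^{-2}B^\top$.

*A trace identity.* We have $\det(I-M/z)=\det(I+RD/z)\det(I-G(z))$. Applying $z\frac d{dz}\log$ to both sides gives
$$
\sum_s\frac{\lambda_s}{z-\lambda_s}-\sum_k\frac{\eta_k}{z+\eta_k}=-R\operatorname{tr}G+\operatorname{tr}\big(K(I-G)^{-1}\big). \tag{14}
$$

*A bound for the last trace.* The map $y\mapsto\xi=(zI+RD)^{-1}B^\top y$ is injective on $\mathbb R^d$, and
$$
z\|\xi\|^2=y^\top Ky,\qquad \xi^\top(zI-M)\xi=y^\top(G-G^2)y .
$$
On $\mathbb R^{nd}$, the quotient $z\|\xi\|^2/\xi^\top(zI-M)\xi$ has $s$-th largest generalized eigenvalue $z/(z-\lambda_s)$ for $s\le d$. Restriction to a subspace cannot increase it, by the Courant–Fischer principle. So the $s$-th largest eigenvalue of
$$
L=(G-G^2)^{-1/2}K(G-G^2)^{-1/2}
$$
is at most $z/(z-\lambda_s)$. By von Neumann's inequality,
$$
\operatorname{tr}\big(K(I-G)^{-1}\big)=\operatorname{tr}(GL)\le\sum_s\gamma_s(z)\frac z{z-\lambda_s}.
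$$
Inserting this in (14) yields
$$
\sum_k\frac{\eta_k}{z+\eta_k}\ge\sum_s\Big[\frac{\lambda_s}{z-\lambda_s}+\gamma_s(z)\Big(R-\frac z{z-\lambda_s}\Big)\Big]. \tag{15}
$$
The coefficient of $\gamma_s(z)$ is nonnegative because $z\ge\rho\lambda_s$.

*A lower bound for $\gamma_s(z)$.* Fix $s$ and put $w=\lambda_s$. The spectrum of $G_j(w)$ lies in $[0,1/R]$, and $G_j(z)=f(G_j(w))$ for
$$
f(x)=\frac{wx}{z-R(z-w)x}=\frac w{R(z-w)}\Big(\frac z{z-R(z-w)x}-1\Big).
$$
This function is increasing on $[0,1/R]$. It is also matrix convex there, by the convexity of inversion. Thus $G(z)/n\succeq f(G(w)/n)$. With (13) we obtain
$$
\gamma_s(z)\ge nf\big(\gamma_s(w)/n\big)\ge nf(1/n)=\frac{nw}{nz-R(z-w)}.
$$
The $s$-th bracket in (15) is therefore at least
$$
\frac w{z-w}\Big[1+\frac{n\{R(z-w)-z\}}{nz-R(z-w)}\Big]=\frac{(n-1)Rw}{(n-R)z+Rw}=\frac{c\lambda_s}{z+\kappa\lambda_s}.
$$
Summing over $s$ proves (7). ∎

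**Proof of Theorem 3.1.** Let $d<\infty$ and let all $\Sigma_j$ be positive definite. Then the upper bound follows from (6), Lemma 3.4 and Theorem 4.1, which is proved in Section A.3.

The region (5) is open. By the portmanteau theorem, the bound therefore passes to limits in distribution. Letting $\varepsilon\downarrow0$ in $\Sigma_j+\varepsilon I$ covers singular matrices. Projecting on an increasing sequence of finite-dimensional subspaces with dense union covers $d=\infty$.

Finally, if $\Sigma_j=uu^\top$ for all $j$, then $TX_j=Z_jTu$ with independent standard normal $Z_j$. In this case $Q_n/A_n\sim F_{1,\nu}$. ∎

By (5), this also proves (1) for $3\le R<n$. For $R\ge n$ both sides of (1) vanish.

**Proof of Corollary 3.2.** The condition $\alpha\le\alpha_n$ is equivalent to $t^2_{\nu;1-\alpha/2}\ge3\nu/(\nu-2)$, so Theorem 3.1 applies. For the confidence ball, apply it to $X_j-\mu$. By Lemma A.3, $\alpha_n=P_n(3)$ is nondecreasing, and $\alpha_4=\frac13-\frac{\sqrt3}{2\pi}>0.057$. ∎

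### A.3 Proofs of Section 4

**Proof of Theorem 4.1.** The hypothesis and the conclusion are invariant under a common scaling of all weights. We may thus assume $\sum_s\lambda_s=1$. Put
$$
Y=\sum_k\eta_kC_k',\qquad \sigma(z)=\sum_k\frac{\eta_k}{z+\eta_k},\qquad P=\mathbb P\Big(\sum_s\lambda_sC_s>Y\Big).
$$

*Step 1: Reduction to two positive weights.* We claim that
$$
P\le\mathbb P\big(\lambda_1C_1+(1-\lambda_1)C_2>Y\big). \tag{16}
$$
By (8), $\lambda_1C_1$ may be replaced by $t\chi_2^2$ with $t=\lambda_1\cos^2\varphi$. Condition on $t\in(0,\lambda_1]$ and merge the weights $\lambda_2,\lambda_3,\dots$ two at a time. Their sum stays equal to $1-\lambda_1$.

Let $a,b$ be the current values of the two weights being merged. Apart from $t\chi_2^2$, the positive weights of the augmented variable, counted with multiplicity, sum to
$$
(1-\lambda_1)+2(a+b)\le3(1-\lambda_1).
$$
Take $z=\rho\lambda_1\ge t$. The negative weights do not change, so (7) for the original $\lambda_s$ together with (4) gives
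$$
z\sigma(z)\ge\sum_s\frac{c\lambda_sz}{z+\kappa\lambda_1}=\frac{c\rho}{\rho+\kappa}=R .
$$
Since $R\ge3$, we have $2\rho\le3$. By Lemma A.1(b), every mode of the augmented variable satisfies
$$
x_0\le2\rho\lambda_1+3(1-\lambda_1)-R\le3-R\le0 .
$$
Hence rule (M) applies to each merging. Integrating over $t$ proves (16).

Let $\theta=\frac12+(\lambda_1-\frac12)\cos2\varphi$. By (8) and (9), the right side of (16) equals $\mathbb E\prod_k(1+\eta_k/\theta)^{-1/2}$. As $\log(1+\eta/\theta)=\int_\theta^\infty\frac\eta{z+\eta}\frac{dz}z$, this means
$$
P\le\mathbb E\exp\Big(-\frac12\int_\theta^\infty\sigma(z)\,\frac{dz}z\Big). \tag{17}
$$

*Step 2: Matching the negative part.* The function $H=1/\sigma$ has a positive derivative on $(0,\infty)$. It is concave, because
$$
H(z)=\min\Big\{\sum_kw_k^2\Big(1+\frac z{\eta_k}\Big):\ \sum_kw_k=1\Big\}
$$
is a minimum of affine functions. For $m\in(R,n]$ define the lines
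$$
H_m(z)=\frac{z+\kappa_m}{(m-1)\kappa_m}.
$$
All of them pass through the point $(\rho,1/(R-1))$. Their slopes $(m-R)/\{R(m-1)\}$ run through $(0,1/c]$. Since $\lambda_s\le1$, (7) implies $\sigma(z)\ge c/(z+\kappa)$ for $z\ge\rho$, that is,
$$
H(z)\le H_n(z)\qquad\text{for }z\ge\rho. \tag{18}
$$
In particular, $H(\rho)\le1/(R-1)$. There are two cases.

- If $H'(\rho)\le1/c$, choose $m$ so that $H_m$ has slope $H'(\rho)$. Then $H_m$ lies above the tangent of $H$ at $\rho$, and hence above $H$.
- If $H'(\rho)>1/c$, choose $m=n$. For $z\le\rho$ we have $H(z)\le H(\rho)+H'(\rho)(z-\rho)\le H_n(z)$. For $z\ge\rho$ use (18).

In both cases $\sigma(z)\ge(m-1)\kappa_m/(z+\kappa_m)$ for all $z>0$. From (17) we conclude
$$
P\le\mathbb E\,g(\theta),\qquad g(x)=\Big(1+\frac{\kappa_m}x\Big)^{-q},\quad q=\frac{m-1}2. \tag{19}
$$

*Step 3: Reduction to one positive weight.* The derivative $g'(x)$ is a positive multiple of $x^{q-1}(x+\kappa_m)^{-q-1}$. For $0\le u<1$, the convexity of $\operatorname{artanh}$ on $[0,1)$ gives
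$$
\begin{aligned}
\frac12\log\frac{g'(\frac{1+u}2)}{g'(\frac{1-u}2)}
&=(q-1)\operatorname{artanh}u-(q+1)\operatorname{artanh}\frac u{1+2\kappa_m}\\
&\ge\frac{2\{(q-1)\kappa_m-1\}}{1+2\kappa_m}\operatorname{artanh}u .
\end{aligned}
$$
This is nonnegative, since
$$
(q-1)\kappa_m=\frac R2\cdot\frac{m-3}{m-R}\ge\frac32 .
$$
So $g(\frac{1+u}2)+g(\frac{1-u}2)$ is nondecreasing in $u\in[0,1]$. The law of $\cos2\varphi$ is symmetric and $|2\lambda_1-1|\le1$. Therefore, by (12),
$$
\mathbb E\,g(\theta)\le\mathbb E\,g\Big(\frac{1+\cos2\varphi}2\Big)=\mathbb E\,g(\cos^2\varphi)=P_m(R).
$$

*Step 4: Raising the degrees of freedom.* By (19), Step 3 and Lemma A.3,
$$
P\le P_m(R)\le P_n(R)=\mathbb P(F_{1,\nu}>c).\qquad ∎
$$

### A.4 Proofs of Section 5

**Proof of Corollary 5.1.** The region (5) is invariant under multiplication of all observations by $r_N$. For the limiting vectors, the quadratic form in (5) has expectation $(1-R)\sum_j\operatorname{tr}\Sigma_j\ne0$. It is thus a nontrivial weighted $\chi^2$-sum and has no atom at zero. The rejection probabilities therefore converge to that of the limit, which is at most $\alpha$ by Corollary 3.2. ∎

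**Proof of Theorem 5.2.** Let $V=\bigoplus_i\frac N{n_i}\Sigma_i$ and $\Gamma=V^{1/2}TV^{1/2}$. If $\Gamma=0$, then $Q_N=0$ almost surely and there is nothing to prove. Otherwise let $\lambda_s$ be the positive eigenvalues of $\Gamma$, and let $\tau_{i,r}$ be those of its $i$-th diagonal block. Put $\nu_i=n_i-1$. Under the null hypothesis, $Q_N$ and $\widehat E_N$ are independent, with
$$
Q_N\overset{\mathcal D}=\sum_s\lambda_sC_s,\qquad \widehat E_N\overset{\mathcal D}=\sum_{i,r}\frac{\tau_{i,r}}{\nu_i}\chi^2_{\nu_i,r}.
$$
So the $\eta_k$ are the numbers $c\tau_{i,r}/\nu_i$, each repeated $\nu_i$ times. Only groups with $\nu_i\ge\nu$ contribute. For all $z>0$,
$$
\sum_k\frac{\eta_k}{z+\eta_k}=\sum_{i,r}\frac{c\tau_{i,r}}{z+c\tau_{i,r}/\nu_i}\ge\sum_{i,r}\frac{c\tau_{i,r}}{z+\kappa\tau_{i,r}}\ge\sum_s\frac{c\lambda_s}{z+\kappa\lambda_s}.
$$
For the last step, note that the $\tau_{i,r}$, completed by zeros, form the diagonal of $\Gamma$ in a suitable orthonormal basis. By Schur's theorem [19] they are majorized by the eigenvalues of $\Gamma$. The function $x\mapsto cx/(z+\kappa x)$ is concave and vanishes at zero, which gives the inequality. Theorem 4.1 now yields the upper bound.

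For equality, choose a group $i$ with $\nu_i=\nu$ and $T_{ii}\ne0$, and a vector $u$ with $u^\top T_{ii}u>0$. Take $\Sigma_i=uu^\top$ and let all other covariance matrices be zero. Then $Q_N/\widehat E_N\sim F_{1,\nu}$. ∎

**Proof of Theorem 5.3.** Normalize $\sum_s\lambda_s=1$ and put $v=ch/\nu$. Then $F>c$ is equivalent to $S>0$, where
$$
S=\sum_s\lambda_s\chi^2_{h,s}-v\sum_s\lambda_s\chi^2_{\nu,s},\qquad \mathbb E(S)=h-v\nu<0 .
$$
Merging does not change $\mathbb E(S)$.

First merge the negative weights one at a time into the most negative one. If $b\le a<0$ are the current values, then $|b|$ is the largest absolute value of a negative weight. By Lemma A.1(a), the modes of the augmented variable are at most
$$
\mathbb E(S)+2a+2b+2|b|<0 .
$$
By (M), we may thus replace the negative part by $-v\chi_\nu^2$.

Next merge the positive weights. Now Lemma A.1(a) bounds the modes by $h-v\nu+2+2v$. This is nonpositive exactly if $v\ge(h+2)/(\nu-2)$, which is the assumption on $c$. By (M),
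$$
\mathbb P(F>c)\le\mathbb P(\chi_h^2>v\chi_\nu^2)=\mathbb P(F_{h,\nu}>c).
$$
Equality holds when there is a single positive $\lambda_s$. ∎

## References

[1] G. Bailly, F. Rapin, Y. Swan and R. von Sachs (2026). Explicit Gamma-Stein bounds for Satterthwaite's approximation. arXiv:2609.17880.

[2] N. K. Bakirov and G. J. Székely (2006). Student's $t$-test for Gaussian scale mixtures. *J. Math. Sci.* 139, 6497–6505.

[3] M. E. Bock, P. Diaconis, F. W. Huffer and M. D. Perlman (1987). Inequalities for linear combinations of gamma random variables. *Canad. J. Statist.* 15, 387–395.

[4] G. E. P. Box (1954). Some theorems on quadratic forms applied in the study of analysis of variance problems, I and II. *Ann. Math. Statist.* 25, 290–302 and 484–498.

[5] E. Brunner, H. Dette and A. Munk (1997). Box-type approximations in nonparametric factorial designs. *J. Amer. Statist. Assoc.* 92, 1494–1502.

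[6] I. A. Canay, J. P. Romano and A. M. Shaikh (2017). Randomization tests under an approximate symmetry assumption. *Econometrica* 85, 1013–1030.

[7] A. P. Dempster (1958). A high dimensional two sample significance test. *Ann. Math. Statist.* 29, 995–1010.

[8] S. Geisser and S. W. Greenhouse (1958). An extension of Box's results on the use of the $F$ distribution in multivariate analysis. *Ann. Math. Statist.* 29, 885–891.

[9] P. L. Hsu (1938). Contribution to the theory of "Student's" $t$-test as applied to the problem of two samples. *Statist. Res. Mem.* 2, 1–24.

[10] R. Ibragimov and U. K. Müller (2010). $t$-statistic based correlation and heterogeneity robust inference. *J. Bus. Econom. Statist.* 28, 453–468.

[11] R. Ibragimov and U. K. Müller (2016). Inference with few heterogeneous clusters. *Rev. Econ. Stat.* 98, 83–96.

[12] M. R. Mickey and M. B. Brown (1966). Bounds on the distribution functions of the Behrens–Fisher statistic. *Ann. Math. Statist.* 37, 639–642.

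[13] I. Pinelis (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. *Ann. Statist.* 22, 357–368.

[14] B. M. Pötscher and D. Preinerstorfer (2023). Valid heteroskedasticity robust testing. arXiv:2104.12597.

[15] Y. Qiu and L. Zhang (2018). Finite-sample bounds for the multivariate Behrens–Fisher distribution with proportional covariances. arXiv:1712.10099.

[16] F. Roosta-Khorasani and G. J. Székely (2015). Schur properties of convolutions of gamma random variables. *Metrika* 78, 997–1014.

[17] K. Sato and M. Yamazato (1978). On distribution functions of class $L$. *Z. Wahrsch. Verw. Gebiete* 43, 273–308.

[18] P. Sattler and M. Pauly (2017). Inference for high-dimensional split-plot-designs: A unified approach for small to large numbers of factor levels. arXiv:1706.02592.

[19] I. Schur (1923). Über eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie. *Sitzungsber. Berl. Math. Ges.* 22, 9–20.

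[20] G. J. Székely and N. K. Bakirov (2003). Extremal probabilities for Gaussian quadratic forms. *Probab. Theory Related Fields* 126, 184–202.

[21] G. Taraldsen (2026). Validity of the Behrens–Fisher solution. arXiv:2611.06987.

[22] R. Wang and W. Xu (2021). An approximate randomization test for high-dimensional two-sample Behrens–Fisher problem under arbitrary covariances. arXiv:2108.01860.

[23] M. Yamazato (1978). Unimodality of infinitely divisible distribution functions of class $L$. *Ann. Probab.* 6, 523–531.
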